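# Optical Hamiltonians and Twist Maps with Missing Rotation Vectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** An optical Hamiltonian on $T^*\mathbb T^n$ has periodic orbits of every rational rotation vector, and for $n=1$ it has orbits of every rotation number. We show that the second statement fails for $n\ge3$. There are smooth time-periodic Hamiltonians, arbitrarily close to $\frac12|p|^2$, for which a whole segment of vectors is realized by no orbit, minimizing or not. The same holds for symplectic twist maps with the convexity condition. In dimension at least four it holds for autonomous Hamiltonians, and we obtain Finsler metrics on $\mathbb T^4$ with missing asymptotic directions.

## 1. Introduction

In [G92], Golé proved that an optical Hamiltonian on $T^*\mathbb T^n$ (one with $H_{pp}$ positive definite), under uniform bounds on its second derivatives, has periodic orbits of every rational rotation vector. He proved the same for symplectic twist maps satisfying a convexity condition. For $n=1$ one can pass to the limit: by the Aubry–Mather theorem [AL83], [Ma82], every real number is the rotation number of an orbit.

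The search for an analogue in higher dimension is a central motivation for the study of these maps (see [BK87], [G01]). Its weakest form asks only whether every $\omega\in\mathbb R^n$ is the rotation vector of *some* orbit, with no requirement of minimality, order or recurrence. We show that even this is false.

The main result of this paper is:

**Theorem 7.1.** *Let $n\ge3$, $N\in\mathbb N$ and $\eta>0$. There are a $C^\infty$ Hamiltonian*
$$H(t,q,p)=\tfrac12|p|^2+h(t,q,p),\qquad \|h\|_{C^N}<\eta,$$
*on $\mathbb T^1\times T^*\mathbb T^n$ and a nonempty open segment $I\subset\mathbb R^n$ such that no orbit of $H$ has a rotation vector in $I$.*

(An orbit has *rotation vector* $\omega$ if, in the covering space, $q(t)/t\to\omega$ as $t\to+\infty$ or as $t\to-\infty$.)

Earlier negative results concern special orbits. Hedlund's metric on $\mathbb T^3$ has *minimizing* geodesics in very few directions [He32], [B90]. But Levi [L97] showed that in such a metric the other directions are recovered by nonminimizing geodesics, and noted that the general question was open. Converse KAM theory (e.g. [CW13]) destroys the invariant torus of a given frequency, but does not exclude other orbits of that frequency. Herman's examples [H92] of the breakdown of the theory have indefinite twist.

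On the positive side, orbits of all rotation vectors exist near the anti-integrable limit [MM92]. Mather [Ma91] constructed an invariant *measure* for every rotation vector. His measures need not be ergodic, so they need not provide orbits (see [A14]). Theorem 7.1 shows that this gap cannot be closed.

Our Hamiltonian is a limit of successive perturbations in the spirit of Anosov and Katok [AK70]. On a small limit set, time averages oscillate, as in Furstenberg's examples [F61]. The main work is to control *all the other orbits*, including those in the chaotic layers that the perturbations create.

Section 2 collects facts on invariant Lagrangian tori. Section 3 states the inductive step, which is proved in Sections 4 to 6. In Section 7 we pass to the limit. Section 8 treats twist maps, Finsler metrics and autonomous systems.

## 2. Essential Tori

We work with $n=3$ until the end of Section 7. Fix a smooth $H_0(p)$ whose Hessian lies between two positive constants. Our Hamiltonians are $H=H_0+h$, with $h$ smooth, compactly supported, and small enough that $H_{pp}\ge c_0\,\mathrm{Id}$ for a fixed $c_0>0$.

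Put $\mathbf q=(t,q)$ and $\mathbf p=(p_0,p)$. We identify the phase space $\mathbb T^1\times T^*\mathbb T^3$ with the hypersurface
$$\Sigma_H=\{p_0+H=0\}\subset T^*\mathbb T^4,$$
whose characteristics are the orbits. A small compactly supported perturbation of $\Sigma_H$ is $\Sigma_{H'}$ with $H'$ close to $H$, so we may perturb hypersurfaces instead of functions. For $k\in\mathbb Z^4$ we write $k(\omega)=k\cdot(1,\omega)$.

**Definition 2.1.** An *essential torus* of $H$ is a smooth embedded Lagrangian torus in $\Sigma_H$ whose projection to $\mathbb T^4$ induces an isomorphism on $H_1$. It is automatically invariant.

We use the following version of Birkhoff's theorem. It extends results of Bialy–Polterovich [BP92] and Arnaud [A10].

**Theorem 2.2** (Amorim–Oh–dos Santos [AOS18]). *Let $M$ be a closed, connected, orientable manifold. A compact exact Lagrangian submanifold of $T^*M$ that is invariant under the flow of an autonomous Tonelli Hamiltonian is the graph of $du$, with $u\in C^{1,1}(M)$.*

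**Lemma 2.3.** *An essential torus is a graph $\mathbf p=A+du(\mathbf q)$, with $A\in\mathbb R^4$.*

*Proof.* The torus is invariant under the Tonelli Hamiltonian $e^{p_0+H}+f(p_0)$, where $f$ is convex, vanishes near the torus and for large $p_0$, and grows quadratically as $p_0\to-\infty$. Translation by a suitable constant covector $A$ makes the torus exact. Apply Theorem 2.2. ∎

The next lemma is the usual calibration argument (compare [Ma91], [FGS09]).

**Lemma 2.4.** *Let $\{\mathbf p=A+du\}$ and $\{\mathbf p'=A'+du'\}$ be essential tori of $H$ and $H'$, with $|p-p'|\ge\varrho$ over every $\mathbf q$. If an orbit on the second has rotation vector $\omega$, then*
$$(A-A')\cdot(1,\omega)\le\|H-H'\|_{C^0}-\tfrac12c_0\varrho^2 .$$

*Proof.* Along that orbit, convexity of $H'$ gives
$$(H'-H)(\mathbf q,p)=p_0+H'(\mathbf q,p)\ge\dot{\mathbf q}\cdot(\mathbf p-\mathbf p')+\tfrac12c_0|p-p'|^2 .$$
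Take the time average. ∎

## 3. Models and the Inductive Step

**Definition 3.1.** A *model* for $H$ is a symplectic embedding into $T^*\mathbb T^4$ of a neighborhood of the zero section, inducing an isomorphism on $H_1$, with the following properties. Write its angles as $(\varphi,\theta)\in\mathbb T^1\times\mathbb T^3$ and the conjugate momenta as $(r,a)$.

1. In these coordinates $\Sigma_H$ is a regular level $\{K(\varphi,r,a)=0\}$, and the flow of $K$ runs in the direction of increasing $t$.
2. $K_{rr}>0$, and $K=K_r=0$ at $r=0$, $a=0$.
3. $V(\varphi)=K_a(\varphi,0,0)$ is constant near each of two points $\varphi_1,\varphi_2$, with linearly independent values $V_1,V_2$.

The *core* $\Gamma=\{r=0,a=0\}$ is an essential torus. Its orbits with $\varphi=\varphi_i$ have distinct rotation vectors $\omega^1,\omega^2$. If $k\in\mathbb Z^4$ is the class of $d\varphi$, then $k(\omega^i)=0$. For small $\delta$, the sets $W_\delta=\{K=0,\ |a|\le\delta\}$ are compact invariant neighborhoods of $\Gamma$ in $\Sigma_H$, and they shrink to $\Gamma$.

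**Lemma 3.2.** *Let $K$ be as above, or a small $\theta$-independent perturbation of it. An orbit in $W_\delta$ on which the lift of $\varphi$ is unbounded lies on an essential torus contained in a level set of $a$.*

*Proof.* Fix $a$. If $\min_rK<0$ for all $\varphi$, the level $K=0$ consists of two smooth graphs $r=r^\pm(\varphi)$, and each gives an essential torus. If $\min_rK\ge0$ at $\varphi_0$, no orbit crosses $\varphi=\varphi_0$, since a crossing point would be a critical point of $K(\cdot,\cdot,a)$. ∎

**Proposition 3.3.** *Let $H$ have a model with data $k,\omega^1,\omega^2$, and let $W=W_\delta$. For every $N$ and $\eta>0$ there are a Hamiltonian $H'$ with a model with data $k',\omega'^1,\omega'^2$, a neighborhood $W'=W'_{\delta'}\subset\operatorname{int}W$ of its core, and $\kappa>0$, such that:*

1. *$H'-H$ is supported in $\operatorname{int}W$, and $\|H'-H\|_{C^N}<\eta$.*
2. *$|\omega'^i-\omega^i|<\eta$ and $k(\omega'^i)>0$ for $i=1,2$.*
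3. *If an orbit of $H'$ in $W\setminus W'$ has a rotation vector $\omega$ with $k(\omega)>0$ and $0<k'(\omega)<\kappa\,k(\omega)$, it lies on an essential torus contained in $W\setminus W'$.*
4. *For every initial point in $W'$ there are times $T$ of both signs, with $|T|>1/\eta$, at which the average velocity $(q(t_0+T)-q(t_0))/T$ is at distance less than $\eta$ from $\omega^1$ or from $\omega^2$.*

Since $W'$ is compact, (4) persists under $C^2$-small perturbations of $H'$.

**Comments 3.4.** In a model, vectors between $\omega^1$ and $\omega^2$ may be realized by orbits that oscillate in $\varphi$. The inductive step moves the segment into $\{k>0\}$, where such orbits do not count. We turn $\varphi$ into a pendulum with two saddles and make it rotate. A new slow angle $\psi$ decides at which saddle the pendulum spends most of its time, and $\psi$ plays the role of $\varphi$ in the next model.

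The danger is the chaotic layer near the separatrix, which could mix the two behaviors in any proportion. We confine it below invariant circles on which $\psi$ advances arbitrarily slowly. These circles must exist for every value of the conserved momenta.

## 4. The Pendulum and Its Perturbation

Perturbations of $K$ are understood to be multiplied by a fixed cutoff in $(r,a)$, equal to 1 near $0$ and supported in $|a|<\delta/2$. Until the kicks are introduced below, time means the time of $K$. We split $\theta=(\psi,\theta')\in\mathbb T^1\times\mathbb T^2$, and correspondingly $a=(y,b)$.

**Lemma 4.1.** *After an arbitrarily small $\theta$-independent perturbation, a linear change of angles fixing $\varphi$, and multiplication of $K$ by a positive constant, the following hold at $a=0$.*

1. *The level $K=0$ consists of two saddles $(\varphi_i,0)$ with eigenvalues $\pm1$, two upper connections ($K_r>0$) and two lower connections.*
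2. *The values $V_i$ of $K_a$ at the saddles are independent and have zero $\psi$-component. The corresponding rotation vectors are arbitrarily close to $\omega^i$.*
3. *The total change of $\psi$ along the two upper connections is zero. It is negative along each loop formed by the upper and the lower connection over one arc.*

*Proof.* By adding a small term $w(\varphi)\cdot a$, with $w$ constant near the $\varphi_i$, make $V_1,V_2$ rational. Choose the basis of $\theta$ so that their $\psi$-components vanish. Then $v(\varphi)=K_y(\varphi,0,0)$ vanishes near $\varphi_1,\varphi_2$. By adding a small term $y\,w(\varphi)$, arrange also that $v$ is negative somewhere in each of the two arcs between these points.

Choose $G(\varphi)\ge0$ with nondegenerate zeros at $\varphi_1,\varphi_2$ only, with $G''K_{rr}$ equal at the two zeros, and with
$$\int v\,(GK_{rr})^{-1/2}d\varphi<0$$
over each arc. The last condition is met by making $G$ very small on intervals where $v<0$. Replace $K$ by $K-\rho G$, with $\rho>0$ small. This creates the saddles, with equal eigenvalues.

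Along each connection, $\dot\psi=v+O(r)$ and $|\dot\varphi|=(2\rho GK_{rr})^{1/2}(1+O(\sqrt\rho))$. Hence $\psi$ changes by
$$(2\rho)^{-1/2}\int v\,(GK_{rr})^{-1/2}d\varphi+O(1).$$
This is continuous in $\rho$ and tends to $-\infty$ as $\rho\to0$. So there are arbitrarily small $\rho$ for which all four changes are negative and the total over the upper connections is an integer $-j$. Replace $\psi$ by $\psi+j\varphi$, which does not affect the loops, and rescale $K$. ∎

We now choose, in this order, $\lambda<1$ close to 1, then $P$ such that $M=P(1-\lambda)\ge12$ is large, and finally a small $\varepsilon$. Put $L=\log(1/\varepsilon)$. Constants $c,C$ may depend on everything chosen before $\varepsilon$.

Let $\Pi_i$ be a section $\{\varphi=\text{const}\}$ across the upper connection arriving at saddle $i$, with symplectic coordinates $(\theta,a)$. *Passage $i$* is the motion from $\Pi_i$ past saddle $i$ to $\Pi_{i+1}$, with indices mod 2. Set
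$$K_\varepsilon=K-\varepsilon y+s\,y\,w(\varphi),\qquad s=(2P+2)\varepsilon L .$$
Here $w$ is supported away from the saddles, and $\int w\,dt=1$ along the upper connections.

**Lemma 4.2.** *For $|y|\le3\varepsilon^3$ and $|b|\le2\varepsilon^5$ there are smooth functions $\beta_i(b)=V_i\cdot b/\varepsilon+O(\varepsilon^6)$ with the following properties, after a shift of the origin of $\psi$ on $\Pi_2$. Call $m_i=y-\beta_i$ the margin at saddle $i$.*

1. *Passage $i$ occurs exactly when $m_i>0$. It adds to $\psi$ an amount $\Delta_i(m_i)$, depending also on $b$. For $0<m\le2\varepsilon^3$,*
$$m\Delta_i'(m)=\varepsilon(1+o(1)),\qquad (m\partial_m)^j\Delta_i=O(\varepsilon)\quad(j\ge1).\tag{4.1}$$
*If also $m\ge\varepsilon^{3P}$, then*
$$\Delta_i(m)=\varepsilon(PL+\log m)+O(\varepsilon),\tag{4.2}$$
*and each derivative in $b$ costs at most a fixed power of $1/\varepsilon$, independent of $P$.*
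2. *For $m_i\ge\varepsilon^{3P}$, passage $i$ lasts $\log(1/m_i)+L+O(1)$. Over any part of it of duration $T$, the angles change by $T(V_i+o(1))+O(1)$.*
3. *If an orbit leaves $\Pi_i$ with $m_i<0$ and meets a section again, then $\psi$ has decreased by at least a constant $D>0$ independent of $\varepsilon$.*

*Proof.* Let $-u_i(a)$ be the value of $K_\varepsilon(\cdot,\cdot,a)$ at its saddle $i$. The passage occurs exactly when $u_i>0$. We have
$$u_i(0)=0,\qquad \partial_yu_i=\varepsilon+O(|a|),\qquad \partial_bu_i=-V_i+O(|a|).$$
This defines $\beta_i$, and gives $u_i=(\varepsilon+O(\varepsilon^3))m_i$.

By the isochore Morse lemma [CV79], applied with parameters, $K_\varepsilon$ is near the saddle a smooth function of the product of two symplectic coordinates. So the action $\int r\,d\varphi$ of the passage is $R_i-A_iu_i\log u_i$, where $R_i,A_i$ are smooth in $(a,\varepsilon,s)$ and $A_i=1$ at $a=0$. The change of $\psi$ is minus the $y$-derivative of this action, namely
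$$\alpha_i\log u_i+\gamma_i,\qquad \alpha_i=\varepsilon+O(\varepsilon^3),$$
with $\alpha_i,\gamma_i$ smooth. At $a=0$ and $\varepsilon=0$, $\gamma_i$ is the change of $\psi$ along the separatrix from $\Pi_i$ to $\Pi_{i+1}$. Lemma 4.1(3) gives $\gamma_1+\gamma_2=s+O(\varepsilon)$. Shift $\psi$ on $\Pi_2$ so that each $\gamma_i$ is $s/2+O(\varepsilon)$. Substituting for $u_i$ proves (1).

The same normal form gives the duration in (2). At distance $\rho$ from saddle $i$,
$$\partial_aK_\varepsilon=V_i+o(1)+O(\rho),\qquad \partial_yK_\varepsilon\le-\varepsilon/2+O(\rho).$$
The time integral of $\rho$ during a visit to a disc of radius $\rho_0$ about the saddle is $O(\rho_0)$. This completes (2).

In (3), the orbit turns back at saddle $i$. Either it turns again at the preceding saddle and returns to $\Pi_i$, or it passes that saddle, turns at the previous copy of saddle $i$, and reaches $\Pi_{i-1}$. Away from the saddles it converges to the connections as $\varepsilon\to0$. Near the saddles, the inequality above bounds the gain of $\psi$ by $O(\rho_0)$, however long the orbit stays. So the change of $\psi$ is at most $o(1)$ plus the change along one loop in the first case, and along both loops in the second. Both are negative by Lemma 4.1(3). ∎

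In a fixed flow box just before $\Pi_i$, the hypersurface is a graph $r=r^+(\varphi,a)$. Thus $\varphi$ is a time, and $-r^+$ is a Hamiltonian. By a small perturbation of this graph we can compose the transition map with any Hamiltonian diffeomorphism of $\Pi_i$ whose Hamiltonian is small and compactly supported. We call this *inserting* the diffeomorphism. Everything we insert commutes with translations of $\theta'$, so $b$ remains conserved.

Fix a smooth $\sigma:\mathbb T^1\to[-1,1]$ equal to $1$ on one interval and to $-1$ on another (the *plateaus*). Require $|\sigma|<1$ elsewhere, and $1-|\sigma|=e^{-1/\mathrm{dist}}$ near the ends of the plateaus. Let $\chi(b)=\chi_0(b/\varepsilon^5)$ be a cutoff equal to 1 for $|b|\le\varepsilon^5/4$ and supported in $|b|\le\varepsilon^5/2$. Define
$$\xi=-\varepsilon\lambda PL\,\chi(b)\sigma(\psi),\qquad \Psi(\psi)=\psi+\xi(\psi),$$
and define $U_1,U_2$, functions of $\psi$ and $b$, by
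$$\Delta_1(U_1)=\xi,\qquad \Delta_2(U_2)=-\xi .$$
The map $\Psi$ is a diffeomorphism. By (4.2),
$$\log U_{1,2}=-PL(1\pm\lambda\chi\sigma)+O(1),\qquad\text{so}\quad U_i\le C\varepsilon^M.\tag{4.3}$$

Let $\langle\cdot\rangle$ denote the mean in $\psi$, and put $g=U_2-U_1-\langle U_2-U_1\rangle$. We insert the *kicks*
$$y\mapsto y+g(\Psi^{-1}\psi)\quad\text{at }\Pi_2,\qquad\quad y\mapsto y-g(\psi)\quad\text{at }\Pi_1 .$$
Both have mean zero: since $g$ is a function of $\xi$, we have $\int g\,d\Psi=\int g\,d\psi=0$. So they are generated by functions of $(\psi,b)$ with zero mean, which vanish where $\chi=0$. Multiply these functions by a cutoff in $y$, equal to 1 for $|y|\le\varepsilon^3/2$ and supported in $|y|<\varepsilon^3$.

The $C^{N+2}$ norms of the resulting Hamiltonians are $O(\varepsilon^{M-C_N})$, with $C_N$ independent of $P$. We choose $M>C_N+1$. The kicks are supported in
$$\Omega=\{|y|<\varepsilon^3,\ |b|<\varepsilon^5\}.$$

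Finally, put
$$d(b)=\beta_1-\beta_2-\langle U_2-U_1\rangle=(V_1-V_2)\cdot b/\varepsilon+O(\varepsilon^6).$$
It takes both signs on the ball $|b|\le\varepsilon^5/4$. Fix $b_*$ in this ball with $d(b_*)=0$.

## 5. Invariant Circles of the Return Map

The return map to $\Pi_1$ is a family, indexed by $b$, of separatrix maps of the cylinder $(\psi,y)$. We show that it is very close to a flow on a suitable region, and then correct it so that it equals this flow.

On $\Pi_1$, after the kick, use the area-preserving coordinate $x=y-\beta_1-U_1(\psi)$. Put
$$x_1=x,\quad x_2=x+d,\quad m_i=U_i+x_i,\quad \mu=\min(m_1,m_2),\quad \delta_i=\Delta_i(m_i)-\Delta_i(U_i).$$
In this section these are functions of $(\psi,x,b)$. Where the cutoff in $y$ equals 1, the return map $F:(\psi,x)\mapsto(\hat\psi,\hat x)$ is
$$\begin{aligned}\Psi(\tilde\psi)&=\Psi(\psi)+\delta_1(\psi,x),&\tilde x&=x+U_1(\psi)-U_1(\tilde\psi),\\ \hat\psi&=\tilde\psi+\delta_2(\tilde\psi,\tilde x),&\hat x&=\tilde x+U_2(\tilde\psi)-U_2(\hat\psi).\end{aligned}\tag{5.1}$$
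Indeed, the orbit meets $\Pi_2$ at the angle $\Psi(\tilde\psi)$, with margin $m_2(\tilde\psi,\tilde x)$. For $b=b_*$, the circle $x=0$ consists of fixed points.

Let $E_i=\int_{U_i}^{m_i}\Delta_i(m)\,dm$ and $E_0=E_1+E_2$. Then
$$\partial_xE_i=\Delta_i(m_i),\qquad\partial_\psi E_i=U_i'\delta_i,\qquad\partial_x^2E_0\asymp\varepsilon/\mu .\tag{5.2}$$
Define
$$\begin{aligned}S={}&E_1(\psi,x)+E_2(\tilde\psi,\tilde x)+(x-\tilde x)\,\Delta_2(m_2(\tilde\psi,\tilde x))\\&+\int_\psi^{\tilde\psi}(U_1-U_1(\psi))\,d\Psi+\int_{\tilde\psi}^{\hat\psi}(U_2-U_2(\tilde\psi))\,d\psi .\end{aligned}\tag{5.3}$$
The first and fourth terms together have differential $\Delta_1dx+(x-\tilde x)\,d\Psi(\tilde\psi)$. The second and fifth have differential $\Delta_2d\tilde x+(\tilde x-\hat x)\,d\hat\psi$. Since $\Delta_2=\hat\psi-\Psi(\tilde\psi)$, we obtain
$$dS=(\hat\psi-\psi)\,dx-(\hat x-x)\,d\hat\psi .$$
So $S$ is a generating function of $F$, wherever $(\hat\psi,x)$ are coordinates.

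Put $x_0=\max(0,-d)$. By (4.1), $E_0(\psi,\cdot)$ has a unique minimum, at a point $x^r(\psi)\le x_0$. Let $\mathcal E(\psi)$ be the minimum value and $\mathcal E_*=\max\mathcal E$. Define $X(\psi)\ge x^r(\psi)$ by $E_0(\psi,X)=\mathcal E_*$, and set
$$\mathcal G=\{X(\psi)\le x\le x_0+\varepsilon^6,\ |b|\le\varepsilon^5\},\qquad \nu=\chi(1-\sigma^2)+\varepsilon^{2P+1}.$$
By (4.2),
$$\varepsilon L\le\Delta_i(m)\le C\varepsilon L\quad\text{for }\varepsilon^9\le m\le2\varepsilon^3.\tag{5.4}$$

**Lemma 5.1.** *We have $X\le x_0+2\varepsilon^9$. For each $b$, the maximum $\mathcal E_*$ is attained at a point $\psi_0$ of a plateau. With $\mu_0=\mu(\psi_0,x^r(\psi_0))$, we have on $\mathcal G$*
$$\mu\ge\varepsilon^{2P+1},\qquad\mu\ge c\mu_0,\qquad\nu\min(U_i,|x_i|)\le CL\mu\quad(i=1,2).\tag{5.5}$$

*Proof.* Assume $d\ge0$. For $d<0$, exchange the indices and the plateaus.

At $x=x^r$ we have $\delta_2=-\delta_1=:\delta\ge0$ and $x_1\le0\le x_2$. Also $m_2-m_1=d+U_2-U_1$ decreases with $\xi$, so $m_1$ increases with $\xi$. Its least value $m^0$ is taken where $\sigma=1$. Since $\Delta_1(m^0)=-\Delta_2(m_2)\ge-\varepsilon PL-C\varepsilon$, we get $m^0\ge\varepsilon^{2P+1}$. Moreover $m^0\le\min U_1\asymp\min U_2$. On $\mathcal G$ we have $m_1\ge m^0$ and $m_2\ge U_2$. This gives the first two bounds in (5.5), with $\psi_0$ in $\{\sigma=1\}$.

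The function $\mathcal E$ depends on $\psi$ only through $\xi$. With $\bar U=U_1+U_2$,
$$-\frac{d\mathcal E}{d\xi}=\Big(\Big|\frac{dU_1}{d\xi}\Big|+\Big|\frac{dU_2}{d\xi}\Big|\Big)\delta\asymp\frac{\bar U\delta}{\varepsilon}.$$
Thus the maximum is attained where $\sigma=1$, and the oscillation of $\mathcal E$ is $O(\varepsilon^{M+1}L^2)$. With (5.4), this gives $X\le x_0+2\varepsilon^9$.

If $\delta\le\varepsilon$, then $d=x_2-x_1\le C\bar U\delta/\varepsilon$. So in all cases $-d\mathcal E/d\xi\ge c\min(d,\bar U)$. When $\xi$ changes by at most $\varepsilon$, $\bar U$ changes by a bounded factor. Integrating over such an interval gives
$$\mathcal E_*-\mathcal E(\psi)\ge c\,\varepsilon\min(d,\bar U)\,\chi(1-\sigma^2).$$
Now $\partial_xE_0\le C\varepsilon L$, and on $\mathcal G$ we have $\mu\ge x-x^r\ge X-x^r$. Therefore $\nu\min(d,\bar U)\le CL\mu$.

Finally, $|x_i|\le\mu+d$ for $x\ge x^r$: if $x_1<0$, both $|x_i|$ are at most $d$, and if $x_1\ge0$, then $x_1\le\mu$. Hence $\min(U_i,|x_i|)\le\mu+\min(d,\bar U)$. ∎

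The *box* centered at a point of $\mathcal G$ has half-widths $\varepsilon^{1/4}$ in $\psi$, $\varepsilon^{1/4}\mu$ in $x$, and $\varepsilon^{C_0}$ in $b$. Here $\mu$ is evaluated at the center. The constant $C_0$ depends only on $P$, and is so large that the variation with $b$ is negligible in all the estimates below.

We write $f=O^*(w)$ if, after the box is rescaled to unit size, $f$ and each of its derivatives are bounded by $CL^Cw$. The constant $C$ may depend on the order of the derivative, but not on the box.

**Lemma 5.2.** *In each box the margins vary by a factor $1+o(1)$, and*
$$\hat\psi-\psi=O^*(\varepsilon),\qquad\hat x-x=O^*(\varepsilon\mu),\qquad S=E_0+O^*(\varepsilon^2\mu).$$

*Proof.* We work in the doubled box. The choice of $\sigma$ gives
$$|\sigma^{(j)}|\le C_j(1-\sigma^2)\log^{2j}\frac{e}{1-\sigma^2}.$$
Hence $|\chi\sigma^{(j)}|\le CL^{2j}\nu$. It follows that $\nu$ and $U_i$ vary by bounded factors in the box. By (4.1), $U_i'=O^*(w_i)$, where $w_i$ is the value of $\nu U_i$ at the center. We claim that
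$$m_i/m_i(\text{center})=1+O^*(\varepsilon^{1/4}),\qquad\delta_i=O^*(\varepsilon),\qquad w_i\delta_i=O^*(\varepsilon\mu).\tag{5.6}$$

If $|x_i|>U_i/2$ at the center, then $w_i\le CL\mu$ by (5.5), and (5.6) follows from (4.1) and (4.2). Otherwise $m_i\asymp U_i$, and
$$\delta_i=x_i\int_0^1\Delta_i'(U_i+tx_i)\,dt=O^*\big(\varepsilon(|x_i|+\mu)/U_i\big).$$
Then (5.6) follows from $\nu|x_i|\le CL\mu$.

Insert (5.6) into (5.1). Each of the two steps moves $\psi$ by $\delta_i\,O^*(1)=O^*(\varepsilon)$ and moves $x$ by $\delta_i\,O^*(w_i)=O^*(\varepsilon\mu)$. In the rescaled box these displacements are $O^*(\varepsilon^{3/4})$. So composition with them preserves the estimates, and $(\hat\psi,x)$ are coordinates.

The last three terms of (5.3) are $O^*(\varepsilon^2\mu)$. By (5.2), $\partial_xE_i=O^*(\varepsilon)$ and $\partial_\psi E_i=O^*(\varepsilon\mu)$. Thus moving the arguments of $E_1,E_2$ to $(\hat\psi,x)$ also costs $O^*(\varepsilon^2\mu)$. ∎

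The next lemma is the classical interpolation of a map near the identity by a flow ([N84], [BG94]). We need a local form of it.

**Lemma 5.3.** *For every $M'$ there is a function $E$ on the union of the half-size boxes such that $E=E_0+O^*(\varepsilon^2\mu)$, and the time 1 map of $E$ has a generating function $S_E=S+O^*(\varepsilon^{M'})$. Fixed points of $F$ are critical points of $E$ in $(\psi,x)$. Where $S$ is independent of $\psi$ throughout a box, $E=S=S_E$.*

*Proof.* Rescale a box, and divide functions by the area factor $\varepsilon^{1/2}\mu$. The gradient of $S$ is then $O^*(\varepsilon^{3/4})$.

For any $f$ with such a gradient, the generating function $S_t$ of its time $t$ map solves $\partial_tS_t=f(\psi,x-\partial_\psi S_t)$, with $S_0=0$. So $S_1=f+Q(f)$, where
$$Q(f)=\int_0^1\big[f(\psi,x-\partial_\psi S_t)-f(\psi,x)\big]\,dt .$$
On a slightly smaller box, the usual estimates for flows give $Q(f)=O^*(\varepsilon^{3/2})$. They also give $Q(f)-Q(f')=O^*(\varepsilon^{3/4}w)$ when the gradient of $f-f'$ is $O^*(w)$.

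Start with $f=S$ and iterate $f\mapsto S-Q(f)$. Each step gains a factor $O^*(\varepsilon^{3/4})$, and finitely many steps give $E$. The operator $Q$ does not depend on the box, so the results agree on overlaps.

Finally, $Q(f)$ is critical at every critical point of $f$, and $Q(f)=0$ where $f$ is independent of $\psi$. This gives the last two statements. ∎

Choose a cutoff $\zeta$ equal to 1 on the quarter-size boxes and supported in the half-size boxes. By mollification, its derivatives can be bounded by powers of $1/\varepsilon$ independent of $M'$. Let $F^\sharp$ be generated by $S+\zeta(S_E-S)$.

The *correction* $F^\sharp F^{-1}$ extends by the identity. It has a generating function that is compactly supported in $\Omega$, because $S_E=S$ for $|b|>\varepsilon^5/2$. In the coordinates $(\psi,y,b)$, this function has $C^{N+3}$ norm $O(\varepsilon^{M'-C})$, with $C$ independent of $M'$. Choose $M'>C+2$ and insert the correction after the kick at $\Pi_1$. **This defines $H'$.** Its return map is $F^\sharp$.

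**Lemma 5.4.** *For each $|b|\le\varepsilon^5$ there is a family of smooth graphs $\gamma_\ell\subset\{E=\ell\}$ over $\psi$, for $\ell_*<\ell\le\ell^*$, increasing continuously with $\ell$. On them $\partial_xE>0$, and $F^\sharp$ is the time 1 map of $E$. The top graph lies above $x=x_0+\varepsilon^8$. The period of the flow of $E$ on $\gamma_\ell$ tends to infinity as $\ell\downarrow\ell_*$.*

*Proof.* Write $\mu_X=\mu(\psi,X(\psi))$ and $J(\psi)=[X-\varepsilon^{1/3}\mu_X,\ x_0+\varepsilon^6]$. These intervals lie well inside the quarter-size boxes. On them, $E-E_0$ and its first two $x$-derivatives are bounded by $CL^C$ times
$$\varepsilon^2\mu,\qquad\varepsilon^{7/4},\qquad\varepsilon^{3/2}/\mu$$
respectively. In particular, $E$ is strictly convex in $x$, by (5.2).

Put $\ell_*=\max_\psi\min_{J(\psi)}E$ and $\ell^*=\mathcal E_*+\varepsilon^8$. Taking $\psi=\psi_0$ gives $\ell_*\ge\mathcal E_*-C\varepsilon^2L^C\mu_0$. By (5.4) and Lemma 5.1, $\ell_*<\ell^*$, and
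$$E(\psi,x_0+\varepsilon^8)<\ell^*<E(\psi,x_0+\varepsilon^6).$$

For each $\psi$ there are two cases.

* If $X-x^r\ge\frac12\varepsilon^{1/3}\mu_X$, then $E_0\le\mathcal E_*-c\varepsilon^{5/3}\mu_X$ at $x=X-\frac12\varepsilon^{1/3}\mu_X$. Since $\mu_X\ge c\mu_0$, we have $E<\ell_*$ there.
* Otherwise, $\partial_xE_0\le-c\varepsilon^{4/3}$ at the left end of $J(\psi)$. Then $E$ has an interior minimum, whose value is at most $\ell_*$.

In both cases, for $\ell_*<\ell\le\ell^*$, the equation $E=\ell$ has a unique interior solution with $\partial_xE>0$. These solutions form $\gamma_\ell$.

At a $\psi$ realizing $\ell_*$, the second case holds, and the minimum is a critical point of $E$. The curves $\gamma_\ell$ accumulate on this point as $\ell\downarrow\ell_*$, so their periods tend to infinity. ∎

## 6. Proof of the Inductive Step

Let $k'$ be the class of $d\psi$, and put $\kappa=\varepsilon L$.

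**Lemma 6.1.** *Suppose an orbit of $H'$ in $\Omega$ has a rotation vector $\omega$ with $k(\omega)>0$ and $0<k'(\omega)<\kappa\,k(\omega)$. Then it meets $\Pi_1$ on one of the circles $\gamma_\ell$.*

*Proof.* Since $k(\omega)>0$, the orbit crosses $\Pi_1$ infinitely often in the relevant direction of time. The map $F^\sharp$ preserves the annulus between any $\gamma_\ell$ and $\{y=\varepsilon^3\}$, since it embeds this annulus and preserves both boundary circles.

Above $\gamma_{\ell^*}$, each turn increases $\psi$ by at least $\varepsilon L$, by (5.4). This would give $k'(\omega)\ge\kappa\,k(\omega)$. It remains to show that an orbit below all the circles has $k'(\omega)\le0$.

Fix $\gamma=\gamma_\ell$, with period $\tau$. Write $F^\sharp=T_2T_1$, where $T_i$ is passage $i$ followed by the maps inserted at $\Pi_{i+1}$. For positive margin and $y=O(\varepsilon^4)$, each $T_i$ has positive twist $\partial\psi/\partial y$. Indeed, the passage is a shear with $\Delta_i'\ge1$, the kick is vertical, and the correction is $C^1$-small.

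We first check that $\gamma'=T_1\gamma$ is a graph. Take a tangent vector to $\gamma$ with $\psi$-component $v_0>0$. Let $v_1,v_2$ be the $\psi$-components of its images under $T_1$ and $F^\sharp$. Then $v_2>0$. If $B_1,B_2,B$ are the twists of $T_1,T_2,F^\sharp$, area preservation gives
$$Bv_1=B_2v_0+B_1v_2 .$$
We have $B>0$, because $\partial_x^2S_E>0$ by the estimates in Lemma 5.4. Hence $v_1>0$, as required.

Thus $T_1:\gamma\to\gamma'$ and $T_2:\gamma'\to\gamma$ induce increasing maps $f_1,f_2$ of the lifted angle. Each moves points by $O(\varepsilon L)$. The orbits through the annulus above $\gamma$ form an invariant set, so our orbit always crosses $\Pi_1$ below $\gamma$ and $\Pi_2$ below $\gamma'$.

Let $t_1(\psi)$ be the time of the flow of $E$ along the lift of $\gamma$, and put $t_2=t_1\circ f_1^{-1}+\frac12$. These functions are increasing and satisfy
$$t_i(\psi+1)=t_i(\psi)+\tau,\qquad t_{i+1}\circ f_i=t_i+\tfrac12 .$$
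At each crossing of a section $\Pi_i$, record $t_i(\psi)$.

* If the margin at this crossing is positive, the twist property shows that the next angle is less than $f_i(\psi)$. So the record increases by at most $\frac12$.
* If the margin is negative, Lemma 4.2(3) shows that the angle drops by at least $D-o(1)$. So the record does not increase.
* If the margin is zero, there is no next crossing.

Over $j$ consecutive crossings, $\psi$ therefore increases by at most $2+j/(2\tau)$. Crossings occur at a bounded rate in $t$, so $k'(\omega)\le C'/\tau$, with $C'$ independent of $\ell$. Letting $\ell\downarrow\ell_*$ gives $k'(\omega)\le0$. ∎

*Proof of Proposition 3.3.* Statement (1) holds by construction, for small $\varepsilon$.

**The new model.** Let $Z\subset\Pi_1$ be the 3-torus $\{x=0,\ b=b_*\}$. It lies in $\mathcal G$, since $X=0$ when $d=0$. Regard $E$ as a function of $(\psi,y,b)$.

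Near $Z$, the full return map and the time 1 map of $E$ preserve $b$, commute with translations of $\theta'$, and agree on $(\psi,y)$. So they differ by a shift of $\theta'$. Because both are symplectic, this shift is the gradient of a function of $b$. Add this function to $E$, so that the two maps agree on the covering space.

Near the orbits through $Z$, the hypersurface is a graph $r=R(\varphi,\theta,a)$. Put the origin of $\varphi$ at $\Pi_1$. Let $G_\varphi$ be the transition map from $\Pi_1$, and let $e_\varphi$ be the flow of $E$. Then $\Theta_\varphi=G_\varphi e_{-\varphi}$ is 1-periodic in $\varphi$. With $z=(\theta,a)$, the map
$$(\varphi,r',z)\longmapsto\big(\varphi,\ r'+E(z)+R(\varphi,\Theta_\varphi z),\ \Theta_\varphi z\big)$$
is symplectic, preserves the classes of the angles, and sends $\{r'+E=0\}$ into $\Sigma_{H'}$.

On $Z$ we have $y=Y(\psi)$ for a smooth function $Y$. By Lemma 5.3, $E$ is critical in $(\psi,y)$ along $Z$, hence constant there. Use the momenta
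$$y-Y(\psi),\qquad r'+E|_Z,\qquad b-b_* .$$
Then $K'=r'+E$ satisfies conditions (1) and (2) of Definition 3.1, with $\psi$ in the role of $\varphi$ and $(\varphi,\theta')$ in the role of $\theta$. In the middle of each plateau, $E$ and $Y$ are independent of $\psi$, so the new velocity function is constant there.

On the plateau $\sigma=\pm1$, one turn changes $\varphi$ by 1. By (4.3) and Lemma 4.2(2), it changes $\theta$ by
$$L\big[(P(1\pm\lambda)+1)V_1+(P(1\mp\lambda)+1)V_2\big]+o(L).$$
For $\lambda$ close to 1 and $P$ large, these two directions are arbitrarily close to those of $V_1$ and $V_2$. This gives condition (3) of Definition 3.1 and statement (2).

**Statement (4).** On the new core, every passage lasts between $L$ and $CL$. Start at any point, in either direction of time. Stop at the end of the current passage if at least $\sqrt L$ of it remains, and otherwise at the end of the next passage. By Lemma 4.2(2), the displacement is $T(V_i+o(1))$ for some $i$ and some $|T|\ge\sqrt L$. This proves (4) on the core for small $\varepsilon$. By compactness it holds on $W'=W'_{\delta'}$ for small $\delta'$. We also take $W'\subset\Omega$.

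**Statement (3).** An orbit in $W\setminus\Omega$ is an orbit of $K_\varepsilon$, and Lemma 3.2 applies. The resulting torus lies in a level set of $a$, so it misses $W'$.

For an orbit in $\Omega$, apply Lemma 6.1. The orbits through $\gamma_\ell\times\mathbb T^2\times\{b\}$ form an essential torus in $W$. The set $W'\cap\Pi_1$ is invariant under translations of $\theta'$ and under the flow of $E$. So this torus is either contained in $W'$ or disjoint from it. ∎

## 7. Missing Rotation Vectors

**Theorem 7.1.** *Let $n\ge3$, $N\in\mathbb N$ and $\eta>0$. There are a smooth time-periodic $H=\frac12|p|^2+h$ on $T^*\mathbb T^n$, with $\|h\|_{C^N}<\eta$, and a nonempty open segment $I$ containing no rotation vector of an orbit.*

*For $n=3$, one may replace $\frac12|p|^2$ by any $H_0$ as in Section 2. Given a nonempty open set $O\subset\mathbb R^3$, one may take $h$ compactly supported in $\{p\in O\}$ and $I\subset\nabla H_0(O)$.*

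*Proof.* The case $n>3$ follows from the case $n=3$ by adding $\frac12(p_4^2+\dots+p_n^2)$. So let $n=3$.

**The first model.** Choose $p_*\in O$ with $\nabla H_0(p_*)$ rational. Choose a basis of angles $(\varphi,\theta)$ such that $d\varphi$ annihilates $(1,\nabla H_0(p_*))$, and center the momenta at the point of $\Sigma_{H_0}$ over $p_*$. Then $K=p_0+H_0$ satisfies conditions (1) and (2) of Definition 3.1. Adding a small term $w(\varphi)\cdot a$, with a cutoff, gives condition (3).

We obtain $H_1$ with a model and a neighborhood $W_1\subset\{p\in O\}$ whose interior contains the support of $H_1-H_0$. Orbits outside $W_1$ lie on essential tori $\{p=\text{const}\}$ disjoint from $W_1$.

**The limit.** Apply Proposition 3.3 repeatedly, with $N_j\to\infty$ and $\eta_j\to0$. This gives $H_j$, $W_j$, $\Gamma_j$, $k_j$, $\kappa_j$ and $\omega_j^i$. At stage $j+1$ we have $k_j(\omega^i_{j+1})>0$ and $k_{j+1}(\omega^i_{j+1})=0$. So we can choose the $\eta_j$ to decrease fast enough that:

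* $H_j\to H$ in $C^\infty$, with $\|H-H_0\|_{C^N}<\eta$;
* $\omega_j^i\to\omega^i$, where $\omega^1\ne\omega^2$ lie in a ball contained in $\nabla H_0(O)$;
* $k_j(\omega^i)>0$ and $k_{j+1}(\omega^i)<\kappa_jk_j(\omega^i)$ for all $i,j$;
* statement (4) of every step holds for $H$.

Let $I$ be the open segment from $\omega^1$ to $\omega^2$. Every $\omega\in I$ satisfies the inequalities of Proposition 3.3(3) at every step. Since $H=H_j$ outside $\operatorname{int}W_j$, all the $W_j$ are invariant under $H$.

Suppose an orbit of $H$ has rotation vector $\omega\in I$. If it lies in every $W_j$, then by (4) its average velocities accumulate on $\omega^1$ or $\omega^2$, in both directions of time. This contradicts $\omega\in I$.

Otherwise the orbit lies outside $W_1$, or in some $W_{j-1}\setminus W_j$. By (3), it lies on an essential torus $\Lambda$ of $H$ disjoint from some $W_j$. For $l\ge j$, the core $\Gamma_l\subset W_j$ stays at distance at least some fixed $\varrho>0$ from $\Lambda$.

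By Lemma 2.3, $\Lambda$ and $\Gamma_l$ are graphs, with classes $A$ and $A_l$, and the $A_l$ are bounded. Lemma 2.4, applied to the orbits on $\Gamma_l$, gives
$$(A-A_l)\cdot(1,\omega_l^i)\le-\tfrac12c_0\varrho^2+o(1),\qquad i=1,2,$$
as $l\to\infty$. Since $\omega$ is a convex combination of $\omega^1$ and $\omega^2$,
$$(A-A_l)\cdot(1,\omega)\le-\tfrac12c_0\varrho^2+o(1).$$
Lemma 2.4, applied to our orbit on $\Lambda$, gives $(A_l-A)\cdot(1,\omega)\le o(1)$. Adding the two inequalities gives a contradiction. ∎

**Remark 7.2.** For small $\eta$, the Hamiltonian $H$ satisfies the hypotheses of [G92], so every rational vector is realized by a periodic orbit. The set of rotation vectors of orbits is therefore dense but not closed. By Birkhoff's ergodic theorem, no compactly supported ergodic measure has its rotation vector in $I$. In particular, Mather's minimizing measures for these vectors are not ergodic.

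## 8. Twist Maps, Finsler Metrics and Autonomous Systems

**Corollary 8.1.** *For $n\ge3$ there are $C^\infty$ symplectic twist maps of $T^*\mathbb T^n$, arbitrarily $C^N$-close to $(q,p)\mapsto(q+p,p)$ and satisfying the convexity condition $\langle\partial_{12}S\,v,v\rangle\le-c|v|^2$, for which a segment of vectors contains no rotation vector of an orbit.*

*Proof.* Take the time 1 map $(q,p)\mapsto(Q,P)$ in Theorem 7.1. The matrix $\partial Q/\partial p=-(\partial_{12}S)^{-1}$ is uniformly close to the identity, which gives both the twist and the convexity condition. The map and the flow have the same rotation vectors. ∎

**Corollary 8.2.** *There are smooth reversible Finsler metrics on $\mathbb T^4$, arbitrarily $C^N$-close to the Euclidean one, with an arc of directions none of which is the asymptotic direction of a geodesic ray. For $n\ge4$ there are autonomous optical Hamiltonians on $T^*\mathbb T^n$, arbitrarily $C^N$-close to $\frac12|\mathbf p|^2$, with an arc of vectors none of which is the rotation vector of an orbit.*

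*Proof.* Apply Theorem 7.1 with $H_0=-\sqrt{1-|p|^2}$ for $|p|\le\frac12$, and with $O$ a small ball about $0$. Over $\{|p|\le\frac12\}$, the hypersurface $\Sigma_H$ is a perturbed cap of the unit sphere bundle of $T^*\mathbb T^4$. Substitute it for that cap, and substitute its reflection for the antipodal cap. The result is the unit sphere bundle of a reversible dual Finsler norm $F^*$.

Geodesics in the first cap are reparametrized orbits of $H$. Along those in the second cap, $t$ decreases. The remaining ones are straight lines with directions outside the caps. So no geodesic ray has direction $(1,\omega)$ with $\omega\in I$.

For the second statement, take
$$\tfrac12|\mathbf p|^2+\tfrac12f(|\mathbf p|)\big(F^{*2}-|\mathbf p|^2\big),$$
where $f=1$ on $[\frac12,2]$ and $f$ has compact support in $(0,\infty)$. The perturbation is supported in two narrow invariant cones. Along any orbit, the velocity is close to $\mathbf p$, and $\mathbf p$ is nearly constant. So an orbit whose rotation vector has unit length stays where $f=1$, and is a geodesic. The unit vectors in the missing directions are therefore not rotation vectors. For $n>4$, add free degrees of freedom. ∎

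**Remark 8.3.** The construction needs two independent angles that are at rest at both saddles, so it does not reach twist maps of $T^*\mathbb T^2$. That case remains open. Our perturbations also use cutoffs and depend on the momenta, so the analytic and Riemannian cases remain open as well.
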